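\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title{Monotonicity of supports and failure of null controllability\\ for the degenerate $p$-Laplace evolution near $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of arbitrary sign of the equation
\[
\partial_t u=\Delta_p u,\qquad p>2.
\]
In every dimension $n$ we find $p_0(n)>2$ such that, for $2<p\le p_0(n)$, a solution that vanishes in an open set at some time vanishes in this set at all earlier times. No boundary condition is imposed. Hence, for these $p$, the equation is not null controllable from a subdomain or from the boundary, whatever the time and the size of the control. For all $p>2$ we prove that the speed of propagation is finite backward in time.
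\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the evolution equation
\begin{equation}\label{eq}
\partial_t u=\Delta_p u:=\dv\left(|\nabla u|^{p-2}\nabla u\right),
\end{equation}
where $p>2$, $x$ varies in an open subset of $\mathbb R^n$, and $u=u(x,t)$ may change sign. The \emph{diffusivity}
\[
D=|\nabla u|^{p-2}
\]
vanishes together with the gradient. As a result, disturbances spread with finite speed (see \cite{Bar,ADS}). The simplest example is the travelling wave
\begin{equation}\label{wave}
u(x,t)=\frac1c\,(x_1+ct)_+^{c},\qquad c=\frac{p-1}{p-2},
\end{equation}
for which $D=(x_1+ct)_+$. Its support expands, and it is classical that the support of a non-negative solution never shrinks (see \cite{DiB}). We ask whether cancellation between positive and negative values can make the support shrink.

This question is behind the \emph{null controllability problem} for (\ref{eq}). Let $\Omega\subset\mathbb R^n$ be a bounded open set and let $\omega\subset\Omega$ be open and non-empty. Given $T>0$ and $u_0\in L^2(\Omega)$, one looks for a control $f\in L^2(\omega\times(0,T))$ such that the solution of
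\begin{equation}\label{control}
\partial_t u-\Delta_p u=f1_\omega\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
satisfies $u(\cdot,T)=0$. For the heat equation in a smooth connected domain, such a control always exists, by the theorems of Lebeau and Robbiano \cite{LR} and of Fursikov and Imanuvilov \cite{FI}.

For non-degenerate quasilinear equations, null controllability of small data was proved in \cite{LZ} and, with a diffusivity depending on the gradient, in \cite{FLTM}. These proofs rest on the controllability of the equation linearized near zero. For (\ref{control}) with $p>2$, the linearization at zero has no diffusion at all. C\^{\i}ndea and Lacour \cite{CL} state approximate null controllability of (\ref{control}) for $\frac32<p<3$. Their exact result is confined to $p<2$, as it uses extinction in finite time. For the related one-dimensional porous medium equation, null controllability was obtained in \cite{CDDM} with the help of an additional control acting on the whole interval.

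Finite propagation speed prevents \emph{small} controls from acting far from $\omega$. It is no obstruction to large controls, which make the diffusion fast. To our knowledge, the null controllability problem for (\ref{control}) has not been decided for any $p>2$.

Our first main result is the following (cf. \textbf{Theorem \ref{thmmain}}).

\begin{theorem}\label{mainint}
For every $n\ge1$ there is $p_0=p_0(n)>2$ with the following property. Let $2<p\le p_0$, let $\Omega\subset\mathbb R^n$ be any open set, and let $u$ be a weak solution of \eqref{eq} in $\Omega\times(0,T]$. If $u(\cdot,T)=0$ in $\Omega$, then $u=0$ in $\Omega\times(0,T]$.
\end{theorem}

Nothing is assumed about $u$ near $\partial\Omega$ or at infinity. The lower bound on $p$ is sharp. The statement fails for $p=2$ by \cite{LR,FI}, and for $1<p<2$ because of extinction in finite time (see \cite{DiB}). Theorem \ref{mainint} answers the controllability problem in the negative in this range of $p$ (cf. \textbf{Corollary \ref{corcontrol}}).

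\begin{corollary}\label{corint}
Let $2<p\le p_0(n)$. If $u_0$ does not vanish almost everywhere in $\Omega\setminus\overline\omega$, then there are no $T>0$ and $f\in L^2(\omega\times(0,T))$ for which the solution of \eqref{control} satisfies $u(\cdot,T)=0$.
\end{corollary}

In the same way, no non-zero initial function can be steered to zero by a boundary control. Thus an arbitrarily small increase of the exponent destroys the null controllability of the heat equation.

The second main result holds for every $p>2$ (cf. \textbf{Theorem \ref{thmback}}).

\begin{theorem}\label{backint}
Let $p>2$, let $B\subset\mathbb R^n$ be a ball of radius $R$, and let $u$ be a weak solution of \eqref{eq} in $B\times(0,T]$ with $u(\cdot,T)=0$. There is $\eta_0=\eta_0(n,p)>0$ such that
\[
T\,\|\nabla u\|_{L^\infty(B\times(0,T))}^{p-2}\le\eta_0R^2
\]
implies $u=0$ in $\frac12B\times(0,T]$.
\end{theorem}

The number $p_0(n)$ comes from a perturbation argument, and we do not compute it. For $p>p_0(n)$ we do not decide the controllability problem. In that range Theorem \ref{backint} only gives a lower bound for the gradient of a null controlled solution, independent of the size of $u_0$.

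Let us explain the proofs. Under zero boundary conditions, extinction is excluded by the monotonicity of a Rayleigh quotient. This is the logarithmic convexity method (see \cite{AN}), which was developed for doubly non-linear equations by Sun and S\"urig \cite{SS}. For $p>2$ the underlying inequality has some room to spare. We use this room to absorb the errors caused by a cut-off function, and obtain Theorem \ref{backint}.

Theorem \ref{backint} applies near a receding edge of the support, provided that $D$ vanishes there \emph{faster than linearly}. The wave (\ref{wave}) shows that this cannot follow from interior regularity alone. It is a consequence of the next lemma, which is the main technical point of the paper (cf. Lemma \ref{lemmain}). We write $z=(x,t)$ and $U_r=\{z\in\mathbb R^{n+1}:|z|<r\}$.

\begin{lemma}\label{lemint}
Let $2<p\le p_0(n)$, and let $u$ solve $\partial_tu=(p-2)\Delta_pu$ near $\overline U_{1/4}$. There is $\eta=\eta(n)>0$ such that, if
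\[
D\le 1+\langle\alpha,x\rangle-\beta t+\eta\quad\text{in }\overline U_{1/4}
\]
for some $\alpha\in\mathbb R^n$ and $\beta\ge0$ with $|\alpha|^2+\beta=1$, then $D(0)<1$.
\end{lemma}

To prove it, we touch $D$ from above by a smooth function $a$ and set $\tau=1/(p-2)$. The function $a$ serves both as the coefficient of a linear equation and, through $a^{-\tau}$, as a Carleman weight. Replacing $D$ by $a$ costs a factor $\tau\log\tau$, while the Carleman estimate gains $\tau^{3/2}$. As in Aronson's proof of the Gaussian bounds \cite{Aro}, the weighted integral estimate is linked to pointwise values by a mean value inequality.

The paper is organized as follows.

Section \ref{secweak} contains the definition of weak solutions and the local estimates that we need.

In Section \ref{secback} we prove a backward Caccioppoli type inequality and deduce Theorem \ref{backint}.

Section \ref{secbar} is devoted to the Carleman estimate and to Lemma \ref{lemint}.

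In Section \ref{secmain} we combine these results to prove Theorem \ref{mainint} and Corollary \ref{corint}.

The letters $c,C$ stand for positive constants that may differ from line to line. The operators $\nabla$, $\dv$ and $\Delta$ act in $x$. Integrals are taken with respect to $dx\,dt$.

\section{Weak solutions}\label{secweak}

\subsection{Definition and regularity}

Throughout, $p>2$. Let $\Omega\subset\mathbb R^n$ be open and let $I$ be an interval.

\begin{definition}
A \emph{weak solution} of (\ref{eq}) in $\Omega\times I$ is a function
\[
u\in C\left(I;L^2_{loc}(\Omega)\right)\cap L^p_{loc}\left(I;W^{1,p}_{loc}(\Omega)\right)
\]
that satisfies (\ref{eq}) in the sense of distributions in the interior of $\Omega\times I$. A solution in an open set $\mathcal O\subset\mathbb R^{n+1}$ is a function that is a weak solution in every open cylinder contained in $\mathcal O$.
\end{definition}

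We write $A=D\nabla u$, so that $\partial_tu=\dv A$. Two elementary facts will be used repeatedly.

First, if $u$ is a solution in $\Omega\times(0,T]$ and $u(\cdot,T)=0$, then its extension by zero is a solution in $\Omega\times(0,\infty)$. We always make this extension.

Second, for $L,M>0$ the function
\begin{equation}\label{scaling}
\widetilde u(x,t)=L^{-1}M^{-\frac1{p-2}}\,u\left(x_0+Lx,\ t_0+L^2M^{-1}t\right)
\end{equation}
is again a solution, and its diffusivity equals $D/M$ at the corresponding point.

For $z_0=(x_0,t_0)$ set $Q_r(z_0)=B(x_0,r)\times(t_0-r^2,t_0]$. We quote the regularity theorem of DiBenedetto and Friedman.

\begin{lemma}[\cite{DF}, {\cite[Chapters VIII and IX]{DiB}}]\label{lemreg}
Let $u$ be a solution in an open set $\mathcal O$. Then $u$ and $\nabla u$ are continuous in $\mathcal O$. If $Q_r(z_0)\Subset\mathcal O$ and $|\nabla u|\le1$ in $Q_r(z_0)$, then
\[
|\nabla u(z)-\nabla u(z_0)|\le C(\rho/r)^\gamma\qquad\text{for all }z\in Q_\rho(z_0),\ 0<\rho\le r,
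\]
where $C$ and $\gamma\in(0,1)$ depend only on $n$ and $p$.
\end{lemma}

\subsection{Energy inequalities}

Suppose that $\partial_tv=\dv H$ in $\mathcal O$, where $v,\nabla v,H\in L^2_{loc}(\mathcal O)$. Mollifying in $(x,t)$ and integrating by parts, we obtain
\begin{equation}\label{basic}
\int\langle H,\nabla(\psi v)\rangle=\frac12\int v^2\,\partial_t\psi
\end{equation}
for every Lipschitz function $\psi$ with compact support in $\mathcal O$.

The next lemma is of a standard type (cf. \cite{Lin}). We include its short proof.

\begin{lemma}\label{lemenergy}
Let $u$ be a solution in an open set $\mathcal O$. Then $\nabla A$ and $\partial_tu$ belong to $L^2_{loc}(\mathcal O)$. For every Lipschitz function $\psi\ge0$ with compact support in $\mathcal O$,
\begin{align}
\int\psi|\nabla u|^p&=\frac12\int u^2\,\partial_t\psi-\int u\,\langle A,\nabla\psi\rangle,\label{en1}\\
\int\psi(\partial_tu)^2&\le\frac1p\int|\nabla u|^p\,\partial_t\psi-\int\partial_tu\,\langle A,\nabla\psi\rangle.\label{en2}
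\end{align}
\end{lemma}

\begin{proof}
Identity (\ref{en1}) is (\ref{basic}) with $v=u$. Fix $\chi\in C_0^\infty(\mathcal O)$ and, for small $h\in\mathbb R^n$, set
\[
v=u(x+h,t)-u(x,t),\qquad H=A(x+h,t)-A(x,t).
\]
The Hessian of $\xi\mapsto|\xi|^p/p$ is non-negative and locally bounded, and $\nabla u$ is locally bounded. Hence, on $\supp\chi$, we have $H=\mathcal M\nabla v$ with a bounded symmetric matrix $\mathcal M\ge0$. It follows that $|H|^2\le C\langle H,\nabla v\rangle$ there. Since also $|v|\le C|h|$, identity (\ref{basic}) with $\psi=\chi^2$ gives
\[
\|\chi H\|_{L^2}^2\le C|h|^2+C|h|\,\|\chi H\|_{L^2}.
\]
Thus $\|\chi H\|_{L^2}\le C|h|$. This shows that $\nabla A\in L^2_{loc}$ and $\partial_tu=\dv A\in L^2_{loc}$.

Now let $h>0$ and write $\delta_hg=(g(x,t)-g(x,t-h))/h$. By convexity, $\langle A,\nabla\delta_hu\rangle\ge\frac1p\delta_h|\nabla u|^p$. Multiplying the equation by $\psi\,\delta_hu$, we get
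\[
\int\psi\,\partial_tu\,\delta_hu\le\frac1p\int|\nabla u|^p\,\frac{\psi(x,t+h)-\psi(x,t)}h-\int\delta_hu\,\langle A,\nabla\psi\rangle.
\]
Letting $h\to0$ yields (\ref{en2}).
\end{proof}

\subsection{Mean value inequality for the gradient}

It is important that the constant in the next lemma does not depend on $p$.

\begin{lemma}\label{lemmv}
Let $2<p\le3$ and $Q=B(0,1)\times(-1,1)$. Let $u$ be a solution in $Q$ with $D\le2$ in $Q$ and $|\nabla u(0)|=1$. Then
\[
\int_Q|\nabla u|^2\ge c(n)>0.
\]
\end{lemma}

\begin{proof}
Set $e=\nabla u(0)$, $w=\langle e,\nabla u\rangle$ and $\mathcal O=\{z\in Q:|\nabla u(z)|>\frac14\}$. In the open set $\mathcal O$ the gradient $\nabla u$ is a smooth function of $A$, so $\nabla w\in L^2_{loc}(\mathcal O)$ by Lemma \ref{lemenergy}. Differentiating (\ref{eq}), we see that in $\mathcal O$
\begin{equation}\label{lin}
\partial_tw=\dv(\mathcal A\nabla w),\qquad\mathcal A=D\left(\mathrm{Id}+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\right).
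\end{equation}
The eigenvalues of $\mathcal A$ lie in $[\frac14,4]$. Put $\mathcal A=\mathrm{Id}$ in $Q\setminus\mathcal O$.

The continuous function $(w-\frac12)_+$ is a weak subsolution of (\ref{lin}) in $\mathcal O$ and vanishes near $Q\setminus\mathcal O$. It is therefore a subsolution of a linear uniformly parabolic equation in all of $Q$. Moser's mean value inequality \cite{Mos} gives
\[
\frac14=\left(w(0)-\frac12\right)_+^2\le C(n)\int_Q\left(w-\frac12\right)_+^2\le C(n)\int_Q|\nabla u|^2.\qedhere
\]
\end{proof}

\section{Finite propagation speed backward in time}\label{secback}

In this section $p>2$ is arbitrary, and
\[
b=\frac{p+2}{p-2}>1.
\]

\subsection{Backward Caccioppoli type inequality}

\begin{lemma}\label{lemcac}
Let $u$ be a solution in $\Omega\times(0,T]$ with $u(\cdot,T)=0$. Then, for every Lipschitz function $\chi=\chi(x)$ with compact support in $\Omega$,
\begin{equation}\label{cac}
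\int_{\Omega\times(0,T)}t^b\chi^2|\nabla u|^p\le C(p)\int_{\Omega\times(0,T)}t^{b+1}|\nabla\chi|^2\,D\,|\nabla u|^p.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in(0,T)$, let $\sigma=(t-s)_+$, and set
\begin{align*}
I&=\int\sigma^{b-1}\chi^2u^2,&E&=\int\sigma^b\chi^2|\nabla u|^p,\\
J&=\int\sigma^{b+1}\chi^2(\partial_tu)^2,&W&=\int\sigma^{b+1}|\nabla\chi|^2|A|^2.
\end{align*}
These integrals are finite by Lemmas \ref{lemreg} and \ref{lemenergy}. Since $u=0$ for $t\ge T$, we may use (\ref{en1}) with $\psi=\sigma^b\chi^2$ and (\ref{en2}) with $\psi=\sigma^{b+1}\chi^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{EJ}
E\le\frac b2I+2\sqrt{IW},\qquad J\le\frac{b+1}pE+2\sqrt{JW}.
\end{equation}
Integration by parts in $t$ gives
\[
bI=-2\int\sigma^b\chi^2u\,\partial_tu\le2\sqrt{IJ},
\]
so that $I\le4J/b^2$. Hence
\begin{equation}\label{EbyJ}
E\le\frac2bJ+\frac4b\sqrt{JW}.
\end{equation}
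We insert this into the second inequality in (\ref{EJ}). As $\frac{2(b+1)}{pb}=\frac4{p+2}$, we obtain
\[
J\le\frac4{p+2}J+C\sqrt{JW}.
\]
Here $\frac4{p+2}<1$ because $p>2$. Therefore $J\le CW$, and then $E\le CW$ by (\ref{EbyJ}). It remains to note that $|A|^2=D|\nabla u|^p$ and to let $s\to0$.
\end{proof}

\subsection{Iterations}

The following statement is Theorem \ref{backint}.

\begin{theorem}\label{thmback}
There is $\eta_0=\eta_0(n,p)>0$ with the following property. Let $B=B(x_0,R)$, and let $u$ be a solution in $B\times(0,T]$ with $u(\cdot,T)=0$. If, for some $M>0$,
\[
D\le M\ \text{ in }B\times(0,T]\qquad\text{and}\qquad MT\le\eta_0R^2,
\]
then $u=0$ in $\frac12B\times(0,T]$.
\end{theorem}

\begin{proof}
By (\ref{scaling}) we may assume that $B=B(0,1)$, $|\nabla u|\le1$ and $T\le\eta_0\le1$. For $k\ge0$ set
\[
r_k=\frac12+2^{-k-1},\qquad r_k'=\frac{r_k+r_{k+1}}2=r_k-2^{-k-3},\qquad E_k=\int_{B(0,r_k)\times(0,T)}t^b|\nabla u|^p.
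\]

Let $z_1=(x_1,t_1)\in B(0,r_k')\times(0,T]$ and suppose that $g=|\nabla u(z_1)|>0$. For $r=2^{-k-3}\sqrt{t_1}$, the closure of $Q_r(z_1)$ lies in $B(0,r_k)\times(t_1/2,t_1]$. By Lemma \ref{lemreg}, we have $|\nabla u|\ge g/2$ in $Q_\rho(z_1)$, where $\rho=cg^{1/\gamma}r$. Hence
\[
E_k\ge c\,t_1^b\,g^p\rho^{n+2}\ge c\,2^{-k(n+2)}\,t_1^{\,b+\frac{n+2}2}\,g^{\,p+\frac{n+2}\gamma}\ge c\,2^{-k(n+2)}\left(t_1g^{p-2}\right)^{1/\nu}.
\]
The last inequality holds for a small enough $\nu=\nu(n,p)\in(0,1)$, because $t_1\le1$ and $g\le1$. Thus
\begin{equation}\label{tD}
tD\le C\,2^{k(n+2)}E_k^\nu\qquad\text{in }B(0,r_k')\times(0,T].
\end{equation}

Apply (\ref{cac}) with a function $\chi$ that equals $1$ in $B(0,r_{k+1})$, vanishes outside $B(0,r_k')$ and satisfies $|\nabla\chi|\le2^{k+3}$. Together with (\ref{tD}), this gives
\[
E_{k+1}\le C_0\Lambda^kE_k^{1+\nu},\qquad\Lambda=2^{n+4},\quad C_0=C_0(n,p).
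\]
Since $E_0\le C(n)T$, we can choose $\eta_0$ so small that $C_0E_0^\nu\le\Lambda^{-1/\nu}$. By induction, $E_k\le\Lambda^{-k/\nu}E_0$ for all $k$. Letting $k\to\infty$, we find that $\nabla u=0$ in $\frac12B\times(0,T]$. By the equation, $\partial_tu=0$ in this cylinder, and the claim follows from $u(\cdot,T)=0$.
\end{proof}

\section{Comparison of the diffusivity with affine functions}\label{secbar}

In this section all constants depend only on $n$.

\begin{definition}
An affine function $\ell(x,t)=1+\langle\alpha,x\rangle-\beta t$ is called \emph{admissible} if $\beta\ge0$ and $|\alpha|^2+\beta=1$.
\end{definition}

For an admissible $\ell$ we have $|\alpha|^2+\beta^2\le1$, so that $\frac34\le\ell\le\frac54$ in $\overline U_{1/4}$.

\subsection{Carleman estimate}

We use the usual splitting of the conjugated operator into two parts (see, for example, \cite{FI}).

\begin{lemma}\label{lemcarl}
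There are $\delta\in(0,\frac1{24})$, $\tau_0\ge1$ and $C$ with the following property. Let
\begin{equation}\label{defa}
a(z)=\ell(z)+\delta|z|^2+s,
\end{equation}
where $\ell$ is admissible and $0\le s\le\delta$. Then, for all $\tau\ge\tau_0$ and all functions $g$ with compact support in $U_{1/4}$ that are of class $C^2$ in $x$ and $C^1$ in $t$,
\begin{equation}\label{carl}
\tau^{3/2}\left\|a^{-\tau}g\right\|_{L^2}\le C\left\|a^{-\tau}\left(\tau\partial_tg-a\Delta g\right)\right\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ is smooth. Note that $\frac34\le a\le2$ in $\overline U_{1/4}$. Define
\[
V=\frac{|\nabla a|^2-\partial_ta}{a^2},\qquad S=-\Delta-\tau^2V,\qquad X=\partial_t-2\langle\nabla a,\nabla\rangle.
\]
For $w=a^{-\tau}g$, a direct computation gives
\begin{equation}\label{conj}
a^{-\tau}\left(\tau\partial_tg-a\Delta g\right)=aSw+\tau Xw+\tau\left(\frac{|\nabla a|^2}a-\Delta a\right)w.
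\end{equation}

If $\delta=s=0$, that is, $a=\ell$, then in $\overline U_{1/4}$
\[
V=\ell^{-2}\le\frac{16}9<2,\qquad\frac12XV-V\Delta a=\frac{2|\alpha|^2+\beta}{\ell^3}\ge\left(\frac45\right)^3>\frac12.
\]
The admissible functions form a compact family. Hence we can fix $\delta\in(0,\frac1{24})$ so that all functions (\ref{defa}) satisfy
\begin{equation}\label{convex}
V\le2\qquad\text{and}\qquad\frac12XV-V\Delta a\ge\frac12\qquad\text{in }\overline U_{1/4}.
\end{equation}

Integration by parts yields
\[
\int Sw\,Xw=\int\left(\Delta a\,|\nabla w|^2-2\nabla^2a(\nabla w,\nabla w)\right)+\tau^2\int\left(\frac12XV-V\Delta a\right)w^2.
\]
Since $\nabla^2a=2\delta\,\mathrm{Id}$, the first integrand on the right equals $2\delta(n-2)|\nabla w|^2$. By (\ref{convex}),
\[
\int Sw\,Xw\ge-2\delta\int|\nabla w|^2+\frac{\tau^2}2\int w^2
\]
and
\[
\int|\nabla w|^2=\int w\,Sw+\tau^2\int Vw^2\le\frac1{4\tau^2}\int(Sw)^2+3\tau^2\int w^2.
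\]
Consequently, for $\tau\ge1$,
\begin{align*}
\int\frac{(aSw+\tau Xw)^2}a&\ge\int a(Sw)^2+2\tau\int Sw\,Xw\\
&\ge\left(\frac34-\frac\delta\tau\right)\int(Sw)^2+(1-12\delta)\tau^3\int w^2\ge\frac{\tau^3}2\int w^2.
\end{align*}
The last term in (\ref{conj}) has $L^2$-norm at most $C\tau\|w\|_{L^2}$. It is absorbed for large $\tau$, which proves (\ref{carl}).
\end{proof}

\subsection{The main lemma}

From now on we take
\[
\tau=\frac1{p-2},
\]
so that $|\nabla u|=D^\tau$, and $\tau$ is large when $p$ is close to $2$. The next statement is Lemma \ref{lemint}. Its equation differs from (\ref{eq}) only by a linear change of time.

\begin{lemma}\label{lemmain}
There are $p_0=p_0(n)\in(2,3]$ and $\eta=\eta(n)>0$ with the following property. Let $2<p\le p_0$, and let $u$ be a solution of
\begin{equation}\label{eqtau}
\tau\partial_tu=\Delta_pu
\end{equation}
in a neighborhood of $\overline U_{1/4}$. If $D\le\ell+\eta$ in $\overline U_{1/4}$ for some admissible $\ell$, then $D(0)<1$.
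\end{lemma}

\begin{proof}
Let $\delta$ be as in Lemma \ref{lemcarl} and set $\eta=\delta/512$. We assume that $D(0)\ge1$ and derive a contradiction for all $\tau$ larger than a constant depending on $n$.

\medskip
\emph{Step 1. The touching point.} Set
\[
s=\max_{\overline U_{1/4}}\left(D-\ell-\delta|z|^2\right)\in[0,\eta]
\]
and define $a$ by (\ref{defa}). Then $D\le a$ in $\overline U_{1/4}$, with equality at some point $z_0=(x_0,t_0)$. For $\frac1{16}\le|z|\le\frac14$ we have $a-D\ge\delta/256-\eta=\eta$. Hence $z_0\in U_{1/16}$, and the function
\[
y=a^{-\tau}|\nabla u|=(D/a)^\tau
\]
satisfies
\begin{equation}\label{ybound}
0\le y\le1\ \text{ in }U_{1/4},\qquad y\le e^{-\eta\tau/2}\ \text{ in }U_{1/4}\setminus U_{1/16}.
\end{equation}

Let $Y=\|y\|_{L^2(U_{1/4})}$. We claim that
\begin{equation}\label{Ylow}
Y\ge c\,\tau^{-\frac{n+1}2}\ge c\,\tau^{-n}.
\end{equation}
Indeed, set $a_0=a(z_0)$. For large $\tau$, the cylinder $\{|x-x_0|<\frac1\tau,\ |t-t_0|<\frac1{\tau a_0}\}$ lies in $U_{1/4}$, and in this cylinder $a\le(1+C/\tau)a_0$. In particular, $D\le2a_0$ and $a^\tau\le Ca_0^\tau$ there. The function
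\[
\widetilde u(x,t)=\tau a_0^{-\tau}\,u\left(x_0+\frac x\tau,\ t_0+\frac t{\tau a_0}\right)
\]
solves (\ref{eq}) and satisfies the hypotheses of Lemma \ref{lemmv}. Since $y\ge c|\nabla\widetilde u|$ at corresponding points, we obtain $Y^2\ge c\,\tau^{-n-1}$.

\medskip
\emph{Step 2. A linear equation.} We write (\ref{eqtau}) in the form
\begin{equation}\label{eqF}
\tau\partial_tu=\dv(a\nabla u+F),\qquad F=(D-a)\nabla u.
\end{equation}
Since $1-e^{-r}\le r$, we have
\[
a^{-\tau}|F|=a\left(1-y^{1/\tau}\right)y\le\frac2\tau\,y\log\frac1y.
\]
Considering separately the cases $y\ge\tau^{-n}$ and $y<\tau^{-n}$, we see that
\[
y\log\frac1y\le n\left(y+\tau^{-n}\right)\log\tau\qquad\text{for }\tau\ge e.
\]
By (\ref{Ylow}) it follows that
\begin{equation}\label{Fbound}
\left\|a^{-\tau}F\right\|_{L^2(U_{1/4})}\le C\,\frac{\log\tau}\tau\,Y.
\end{equation}

\medskip
\emph{Step 3. Mollification.} The error in (\ref{eqF}) is in divergence form. Carleman estimates for such equations go back to \cite{IY}. Here a mollification reduces the matter to Lemma \ref{lemcarl}. Write
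\[
\|f\|=\left\|a^{-\tau}f\right\|_{L^2(U_{1/8})}.
\]
Let $\rho=\mu/\tau$, where $\mu\in(0,1)$ will be chosen at the end. The constants $C$ below do not depend on $\mu$. Let $\varphi_\rho$ be a standard mollifier in $\mathbb R^n$ supported in $B(0,\rho)$, and denote by $\overline f=\varphi_\rho*f$ the convolution in $x$. By (\ref{eqF}), in $U_{1/8}$ we have
\begin{equation}\label{eqG}
\tau\partial_t\overline u=\dv(a\nabla\overline u+G),
\end{equation}
where
\[
G(x,t)=\overline F(x,t)+\int_{\mathbb R^n}\varphi_\rho(x-x')\left(a(x',t)-a(x,t)\right)\nabla u(x',t)\,dx'.
\]
As $\nabla u$ is continuous, $\overline u$ and all its derivatives in $x$ are of class $C^1$ in $(x,t)$.

The weight $a^{-\tau}$ changes by at most a constant factor over distances not exceeding $1/\tau$. We may therefore use Young's inequality for convolutions in the weighted norm. Together with the formula
\[
u(x,t)-u(x-h,t)=\int_0^1\langle h,\nabla u(x-rh,t)\rangle\,dr,
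\]
it gives
\begin{equation}\label{moll}
\|u-\overline u\|\le C\rho Y,\qquad\|\nabla\overline u\|\le CY,\qquad\|\nabla^2\overline u\|\le C\rho^{-1}Y.
\end{equation}
For $j\le2$, the derivatives in $x$ of order $j$ of the kernel $\varphi_\rho(x-x')(a(x',t)-a(x,t))$ are bounded by $C\rho^{1-j-n}$ and vanish for $|x-x'|\ge\rho$. Using also (\ref{Fbound}) and $\rho\le1/\tau$, we get
\begin{equation}\label{Gbound}
\|\nabla^jG\|\le C\rho^{-j}\,\frac{\log\tau}\tau\,Y,\qquad j=0,1,2.
\end{equation}
Fix $\chi\in C_0^\infty(U_{1/8})$ with $0\le\chi\le1$ and $\chi=1$ in $U_{1/16}$.

\medskip
\emph{Step 4. Estimate of $\nabla\overline u$.} Let $g=\chi\,\partial_{x_i}\overline u$. Differentiating (\ref{eqG}) in $x_i$, we find
\[
|\tau\partial_tg-a\Delta g|\le C\left(|\nabla^2G|+|\nabla^2\overline u|+\tau|\nabla\overline u|\right).
\]
By (\ref{moll}) and (\ref{Gbound}), the norm $\|\cdot\|$ of the right hand side is at most $C\mu^{-2}\tau(\log\tau)Y$. Lemma \ref{lemcarl}, applied for $i=1,\dots,n$, yields
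\begin{equation}\label{low}
\|\chi\nabla\overline u\|\le C\,\frac{\log\tau}{\mu^2\sqrt\tau}\,Y.
\end{equation}

\medskip
\emph{Step 5. Estimate of $\nabla(u-\overline u)$.} The function $v=u-\overline u$ satisfies
\[
\tau\partial_tv=\dv(a\nabla v+F-G).
\]
Set $\zeta=\chi a^{-\tau}$, so that $|\nabla\zeta|+|\partial_t\zeta|\le C\tau a^{-\tau}$. By (\ref{basic}) with $\psi=\zeta^2$,
\[
\int\left\langle a\nabla v+F-G,\ \zeta^2\nabla v+2v\zeta\nabla\zeta\right\rangle=\tau\int v^2\zeta\,\partial_t\zeta.
\]
Since $\frac34\le a\le2$, the Cauchy--Schwarz inequality, followed by (\ref{Fbound}), (\ref{moll}) and (\ref{Gbound}), gives
\begin{equation}\label{high}
\|\chi\nabla v\|\le C\left(\tau\|v\|+\|F-G\|\right)\le C\left(\mu+\frac{\log\tau}\tau\right)Y.
\end{equation}

\medskip
\emph{Step 6. Conclusion.} By (\ref{ybound}) and (\ref{Ylow}),
\[
Y\le\|\chi\nabla u\|+Ce^{-\eta\tau/2}\le\|\chi\nabla\overline u\|+\|\chi\nabla v\|+C\tau^ne^{-\eta\tau/2}\,Y.
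\]
Inserting (\ref{low}) and (\ref{high}) and dividing by $Y>0$, we arrive at
\[
1\le C\left(\mu+\frac{\log\tau}{\mu^2\sqrt\tau}+\tau^ne^{-\eta\tau/2}\right),
\]
where $C=C(n)\ge1$. Choose $\mu=1/(2C)$. Then this inequality fails for all $\tau\ge\tau_1$, where $\tau_1=\tau_1(n)$ is large enough. The lemma follows with $p_0=2+1/\tau_1$.
\end{proof}

\section{Monotonicity of supports}\label{secmain}

Let $p_0$ and $\eta$ be the constants from Lemma \ref{lemmain}. We first show that the diffusivity vanishes faster than linearly at a receding edge of the support.

\begin{lemma}\label{lemdecay}
Let $2<p\le p_0$, and let $u$ be a solution of \eqref{eq} in a neighborhood of the origin in $\mathbb R^{n+1}$. Assume that, for some $e\in\mathbb R^n$ and $\lambda>0$,
\begin{equation}\label{parab}
u(x,t)=0\qquad\text{whenever }\ t\ge\langle e,x\rangle+\lambda|x|^2.
\end{equation}
Then $D(z)\le C|z|^{1+\theta}$ near the origin, where $\theta=\theta(n)>0$ and $C$ may depend on $u$, $e$ and $\lambda$.
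\end{lemma}

\begin{proof}
Choose $\theta,\kappa>0$ so small that
\begin{equation}\label{theta}
(l+\kappa)^{1+\theta}\le l+\eta\qquad\text{for all }l\in\left[\tfrac34,\tfrac54\right].
\end{equation}
Fix $r\le1/(8\lambda)$ such that $u$ is a solution near $\overline U_r$, and set
\[
\xi(z)=\langle e,x\rangle-t+2\lambda|z|^2,\qquad K=\left\{z\in\overline U_r:\xi(z)\ge\lambda|z|^2\right\}.
\]
The set $K$ is compact. By (\ref{parab}) and the continuity of $\nabla u$, we have $D(0)=0$ and $D=0$ in $\overline U_r\setminus K$. We may assume that $D\not\equiv0$ in $K$.

For $\sigma>0$, let $z_\sigma=(x_\sigma,t_\sigma)$ be a maximum point of $D/(\xi+\sigma)^{1+\theta}$ in $K$. Set
\[
M_\sigma=D(z_\sigma)>0,\qquad d_\sigma=\xi(z_\sigma)+\sigma>0.
\]
Then
\begin{equation}\label{max}
D\le M_\sigma\left(\frac{\xi+\sigma}{d_\sigma}\right)_+^{1+\theta}=M_\sigma\left(1+\frac{\xi-\xi(z_\sigma)}{d_\sigma}\right)_+^{1+\theta}\qquad\text{in }\overline U_r.
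\end{equation}
It suffices to prove that $\liminf_{\sigma\to0}d_\sigma>0$. Indeed, $M_\sigma$ is bounded, so letting $\sigma\to0$ in (\ref{max}) then gives $D\le C\xi_+^{1+\theta}\le C|z|^{1+\theta}$.

Suppose, on the contrary, that $d_\sigma\to0$ along a sequence $\sigma\to0$. Since $\lambda|z_\sigma|^2\le d_\sigma$, we have $z_\sigma\to0$, and hence $M_\sigma\to0$. Note that
\[
\xi(z_\sigma+z)-\xi(z_\sigma)=\langle e_\sigma,x\rangle-k_\sigma t+2\lambda|z|^2,
\]
where $e_\sigma=e+4\lambda x_\sigma$ and $k_\sigma=1-4\lambda t_\sigma\ge\frac12$. For $L>0$ put
\[
h=\frac{L^2}{\tau M_\sigma},\qquad\alpha=\frac{Le_\sigma}{d_\sigma},\qquad\beta=\frac{hk_\sigma}{d_\sigma}>0.
\]
The sum $|\alpha|^2+\beta$ is a positive multiple of $L^2$. We choose $L$ so that it equals $1$. Then $\ell=1+\langle\alpha,x\rangle-\beta t$ is admissible. From $\beta\le1$ we get $h\le2d_\sigma$ and $L^2\le2\tau M_\sigma d_\sigma$. Therefore, along our sequence,
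\begin{equation}\label{small}
L\to0,\qquad h\to0,\qquad\frac{2\lambda(L^2+h^2)}{d_\sigma}\le4\lambda\tau M_\sigma+8\lambda d_\sigma\to0.
\end{equation}

For small $\sigma$ in the sequence, the map $(x,t)\mapsto(x_\sigma+Lx,t_\sigma+ht)$ sends $\overline U_{1/4}$ into $U_r$. The function
\[
\widetilde u(x,t)=L^{-1}M_\sigma^{-\tau}\,u(x_\sigma+Lx,\ t_\sigma+ht)
\]
solves (\ref{eqtau}) near $\overline U_{1/4}$, and its diffusivity satisfies $\widetilde D(0)=1$. On the other hand, (\ref{max}), (\ref{small}) and (\ref{theta}) imply that
\[
\widetilde D\le(\ell+\kappa)^{1+\theta}\le\ell+\eta\qquad\text{in }\overline U_{1/4}.
\]
This contradicts Lemma \ref{lemmain}.
\end{proof}

We can now prove Theorem \ref{mainint}.

\begin{theorem}\label{thmmain}
Let $2<p\le p_0(n)$, let $\Omega\subset\mathbb R^n$ be open, and let $u$ be a solution of \eqref{eq} in $\Omega\times(0,T]$. If $u(\cdot,T)=0$, then $u\equiv0$. In general,
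\begin{equation}\label{mono}
\supp u(\cdot,s)\subset\supp u(\cdot,t)\qquad\text{for all }0<s<t\le T.
\end{equation}
\end{theorem}

\begin{proof}
The inclusion (\ref{mono}) follows from the first claim, applied in $\left(\Omega\setminus\supp u(\cdot,t)\right)\times(0,t]$. So let $u(\cdot,T)=0$, and let $\Sigma$ be the support of $u$ in $\Omega\times(0,\infty)$.

Suppose that $\Sigma$ contains a point $(x_*,t_*)$. Take a ball $B=B(x_*,R)\Subset\Omega$, and set
\[
\lambda=T/R^2,\qquad\phi(x,t)=t-\lambda|x-x_*|^2.
\]
Let $m$ be the maximum of $\phi$ on the compact set $\Sigma\cap(\overline B\times[t_*,T])$, attained at $z_0=(x_0,t_0)$. Then $m\ge t_*>0$. Since $\phi\le0$ on $\partial B\times[t_*,T]$, we have $x_0\in B$.

A point of $B\times(0,\infty)$ with $\phi>m$ has $t>t_*$, and so it cannot belong to $\Sigma$. By continuity, $u=0$ at all points of $B\times(0,\infty)$ where $\phi\ge m$. After moving $z_0$ to the origin, this is condition (\ref{parab}) with $e=2\lambda(x_0-x_*)$.

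Let $N=|e|+1$ and let $r>0$ be small. By (\ref{parab}) we have $u(\cdot,Nr)=0$ in $B(0,r)$. By Lemma \ref{lemdecay},
\[
D\le M:=Cr^{1+\theta}\qquad\text{in }B(0,r)\times(-r,Nr],
\]
where $C$ does not depend on $r$. This cylinder has height $(N+1)r$, and
\[
\frac{M\,(N+1)r}{r^2}=C(N+1)r^\theta\le\eta_0
\]
if $r$ is small enough. Theorem \ref{thmback} gives $u=0$ in $B(0,r/2)\times(-r,Nr]$. This set is a neighborhood of $z_0$, which contradicts $z_0\in\Sigma$.
\end{proof}

Finally, we return to the control problem. For bounded $\Omega$, $u_0\in L^2(\Omega)$ and $f\in L^2(\omega\times(0,T))$, problem (\ref{control}) has a unique solution
\[
u\in C\left([0,T];L^2(\Omega)\right)\cap L^p\left(0,T;W^{1,p}_0(\Omega)\right)
\]
(see \cite[Chapter 2]{Lio}). Denote by $\mathcal N_T$ the set of all $u_0$ for which $u(\cdot,T)=0$ for some control $f$. The next result includes Corollary \ref{corint}.

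\begin{corollary}\label{corcontrol}
Let $T>0$.
\begin{enumerate}
\item[(i)] If $2<p\le p_0(n)$, then
\[
C_0^\infty(\omega)\subset\mathcal N_T\subset\left\{u_0\in L^2(\Omega):u_0=0\text{ a.e. in }\Omega\setminus\overline\omega\right\}.
\]
In particular, if $\partial\omega$ has measure zero, then the closure of $\mathcal N_T$ in $L^2(\Omega)$ is $L^2(\omega)$.
\item[(ii)] If $2<p\le p_0(n)$ and $u$ is a solution of \eqref{eq} in $\Omega\times[0,T]$ with arbitrary boundary values, then $u(\cdot,T)=0$ implies $u(\cdot,0)=0$.
\item[(iii)] Let $p>2$ be arbitrary, and let $u$ be a solution of \eqref{control} with $u(\cdot,T)=0$. If $x\in\supp u_0$ and $B=B(x,R)\subset\Omega\setminus\overline\omega$, then
\[
\|\nabla u\|_{L^\infty(B\times(0,T))}\ge\left(\eta_0R^2/T\right)^{\frac1{p-2}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
A solution of (\ref{control}) solves (\ref{eq}) in $(\Omega\setminus\overline\omega)\times[0,T]$. Hence the second inclusion in (i), as well as (ii), follows from Theorem \ref{thmmain} and the continuity of $t\mapsto u(\cdot,t)$ in $L^2_{loc}$ at $t=0$. In the same way, (iii) follows from Theorem \ref{thmback}.

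If $u_0\in C_0^\infty(\omega)$, then $u=(1-t/T)u_0$ solves (\ref{control}) with the control $f=\partial_tu-\Delta_pu$, which is bounded and supported in $\omega\times[0,T]$. This proves the first inclusion in (i).
\end{proof}

\end{document}
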